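\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\w}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\FL}{\mathcal{FL}}
\newcommand{\FI}{\mathcal{FI}}
\newcommand{\Bb}{\mathcal B}
\newcommand{\hE}{\widehat E}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\MAS}{\mathbf{Mas}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\SF}{sf}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

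\title{The Maslov class for arbitrary Fredholm index and the homotopy type of weak Fredholm Lagrangian Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define a Maslov class for compact families of Fredholm pairs of Lagrangian subspaces in weak symplectic Banach spaces. No symplectic splitting is needed, and the Fredholm index is arbitrary. When one member of the pair is fixed and has a Lagrangian complement, the class is a complete homotopy invariant: in index $0$ for every infinite-dimensional Banach space, and in every index for reflexive spaces that are not strong. Hence the index $0$ part of the Fredholm Lagrangian Grassmannian is homotopy equivalent to the stable unitary group. In the reflexive case the part of index $-k<0$ is simply connected, and the Maslov index moves to degree $2k+1$. Without a Lagrangian complement the fundamental group can be uncountable.
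\end{abstract}

\section{Introduction}

\subsection{Setting and goals}
We begin with what is known about the Maslov index and about the spaces on which it is defined.

\subsubsection{Finite dimensions}
The Lagrangian subspaces of the standard complex symplectic space $\C^{2n}$ correspond to unitary matrices, a description due to J. Leray \cite{Le78}. The Maslov index of a loop is then a winding number, and it determines the loop up to homotopy. Higher classes for Lagrangian and for isotropic subbundles of finite rank were studied by J.-M. Morvan and L. Niglio \cite{MoNi86,Nig95} and by F. Lalonde \cite{La89}, among others.

\subsubsection{Strong symplectic Hilbert spaces}
In a strong symplectic Hilbert space every Fredholm pair of Lagrangian subspaces has index $0$. The Lagrangians forming a Fredholm pair with a fixed one make up a space of the homotopy type of the stable unitary group $U$, or of $U/O$ for real scalars. Thus the Maslov index classifies loops, and Bott periodicity holds. See L. Nicolaescu \cite{Ni97}, B. Boo{\ss}-Bavnbek and K. Furutani \cite{BoFu99}, P. Kirk and M. Lesch \cite{KiLe04}, and J.C.C. Eidam and P. Piccione \cite{EiPi05}.

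\subsubsection{Weak symplectic Banach spaces}
B. Boo{\ss}-Bavnbek and C. Zhu \cite[Theorem 1]{BZ13} showed that the Maslov index of a path of Fredholm pairs of Lagrangians is well-defined for weak symplectic forms. They assumed a continuously varying symplectic splitting and vanishing Fredholm index. In their memoir \cite{BZ18} they removed the first assumption by symplectic reduction. The second assumption remained, and they showed by an example that negative indices occur.

Two questions were thereby left open. The first is what replaces the Maslov index when the Fredholm index is negative; compare item (V) in the Introduction of \cite{BZ18}. The second is how much the Maslov index detects. The homotopy groups of the Fredholm Lagrangian Grassmannian are asked for in \cite[Section 2.3.4]{BZ13}. Item (VII) in the Introduction of \cite{BZ18} asks whether the fundamental group of its index $0$ part is $\Z$. We know of no earlier answer to these questions.

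\subsection{Main results and plan of the paper}
In Section \ref{s:reduction} we reduce a compact family of Fredholm pairs of index $-k$, globally and by one formula, to a family of $(n-k)$-dimensional isotropic subspaces of $\C^{2n}$. We write $M_k$ for the limit of these isotropic Grassmannians as $n\to\infty$. In particular $M_0=U$.

In Section \ref{s:class} we prove that the resulting \emph{Maslov class} in $[B,M_k]$ is well-defined for every $k$ and every compact parameter space $B$ (Theorem \ref{t:class}). The symplectic forms need only vary pointwise continuously. The class comes with an integral cohomology class of degree $2k+1$ that obstructs the removal of intersections. For paths and $k=0$ we recover the index of \cite{BZ13}.

Section \ref{s:complete} contains the main result, Theorem \ref{t:main}. Let $X$ be infinite-dimensional, let $\mu$ be a Lagrangian with a Lagrangian complement, and let $\FL_k(\mu)$ be the space of Lagrangians of index $-k$ relative to $\mu$. We prove that the Maslov class classifies all compact families in $\FL_k(\mu)$, and that
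\[
\pi_j\bigl(\FL_k(\mu)\bigr)\ \cong\ \pi_j\bigl(BU(k)\bigr)\oplus\pi_j\bigl(U/U(k)\bigr).
\]
For $k=0$ this holds in every Banach space, and the complement exists whenever $\FL_0(\mu)\ne\emptyset$. This answers the question of \cite{BZ18} and gives Bott periodicity in index $0$. For $k\ge1$ it holds in every reflexive space that is not strong, for instance in the Sobolev spaces $H^{1/2}$ that motivated \cite{BZ13}. There $\FL_k(\mu)$ is simply connected. So an invariant of paths alone cannot extend the Maslov index to negative Fredholm index, and the passage to families is necessary.

In Section \ref{s:limits} we show that neither reflexivity nor the complement can be omitted for $k\ge1$. We do not determine the homotopy type when they fail. The Appendix collects the topological facts that we use.

Several ideas are borrowed. Reduction to finite dimensions is the method of \cite{Ni97,BoFu99,BZ18}. Our version follows the Atiyah--J\"anich construction of the index bundle \cite[Appendix]{At67}. Deforming a Lagrangian to its reduction by rescaling is known in the strong case \cite{Ni97}, \cite[Section 6.3]{KiLe04}. In negative index that deformation ends outside the Lagrangian Grassmannian. The main new step, in Subsection \ref{ss:negative}, is a correction that keeps it inside.

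\section{Reduction to finite dimensions}\label{s:reduction}

\subsection{Basic concepts}
Scalars are complex except in Subsection \ref{ss:real}. Sesquilinear forms are linear in the first variable. We write $\Bb(X,Y)$ for the bounded operators and $[B,Y]$ for the free homotopy classes of maps. Closed subspaces carry the gap topology, and $B$ always denotes a compact Hausdorff space.

A \emph{symplectic Banach space} is a Banach space $X$ with a bounded, non-degenerate sesquilinear form $\w$ such that $\w(y,x)=-\overline{\w(x,y)}$. It is \emph{strong} if every element of $X^*$ has the form $\w(\cdot,y)$. The annihilator of a subspace $\la$ is denoted by $\la^\w$. The subspace is \emph{isotropic} if $\la\subset\la^\w$ and \emph{Lagrangian} if $\la=\la^\w$. A pair $(\la,\mu)$ of closed subspaces is \emph{Fredholm} if $\la\cap\mu$ and $X/(\la+\mu)$ are finite-dimensional. Its index is $\dim(\la\cap\mu)-\dim X/(\la+\mu)$.

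By \cite[Proposition 1]{BZ13}, a Fredholm pair of isotropic subspaces has index $\le0$, and both members are Lagrangian if the index is $0$.

\begin{definition}
Let $k\ge0$.

(a) For a Lagrangian $\mu$, let $\FI_k(\mu)$ be the space of closed isotropic subspaces $\la$ such that $(\la,\mu)$ is Fredholm of index $-k$. Let $\FL_k(\mu)$ be the subspace of Lagrangian ones.

(b) A \emph{family of index $-k$} over $B$ consists of symplectic forms $\w_b$ on $X$ and Fredholm pairs $(\la_b,\mu_b)$ of $\w_b$-isotropic subspaces of index $-k$. We require that $\la_b$ and $\mu_b$ be continuous in $b$, and that $b\mapsto\w_b(x,y)$ be continuous for all $x,y\in X$.
\end{definition}

By the uniform boundedness principle, $\sup_b\|\w_b\|<\infty$. Hence $\w_b(x,y)$ is jointly continuous in $(b,x,y)$.

\subsection{The isotropic Grassmannians}\label{ss:grass}
We give $\C^{2n}=\C^n\oplus\C^n$ the form
\[
\w_n\bigl((a,p),(a',p')\bigr):=\ip{p}{a'}-\ip{a}{p'}.
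\]
For $n>k$, let $M_{k,n}$ be the space of isotropic subspaces of dimension $n-k$. The \emph{stabilization} $R\mapsto R\oplus(\C\oplus0)$ embeds $M_{k,n}$ in $M_{k,n+1}$. Let $M_k$ be the direct limit. Every compact subset of $M_k$ lies in some $M_{k,n}$.

We have
\[
\ip{p+ia}{p'+ia'}-\ip{p-ia}{p'-ia'}=-2i\,\w_n\bigl((a,p),(a',p')\bigr).
\]
So the elements $R\in M_{k,n}$ correspond to the isometries
\[
u_R\colon\ p+ia\longmapsto p-ia,\qquad (a,p)\in R,
\]
from $(n-k)$-dimensional subspaces of $\C^n$ into $\C^n$. The Hermitian form $i\w_n$ has signature $(k,k)$ on $R^{\w_n}/R$. For $k=0$, the map $R\mapsto-u_R$ identifies $M_0$ with $U$, and $\ker(u_R-1)\cong R\cap(0\oplus\C^n)$.

The map $R\mapsto(\dom u_R)^\perp$ is a fibre bundle over the Grassmannian of $k$-planes in $\C^n$. Its fibre is the Stiefel manifold $U(n)/U(k)$, and $N\mapsto N^\perp\oplus0$ is a section. Both maps commute with stabilization. Therefore $M_k$ is path connected and
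\begin{equation}\label{e:groups}
\pi_j(M_k)\cong\pi_j(BU(k))\oplus\pi_j(U/U(k)),\qquad j\ge1.
\end{equation}
Recall that $U(n)/U(k)$ is $2k$-connected with $\pi_{2k+1}=\Z$, and that stabilization is an isomorphism on this group \cite[\S25]{St51}.

\subsection{The reduction of a family}
Fix a family of index $-k$. A continuous family $v_b\in\Bb(\C^n,X)$, $n>k$, is called \emph{sufficient} if
\[
\la_b+\mu_b+\im v_b=X\quad\text{for all }b\in B.
\]
This condition is open in $b$ by Lemma \ref{l:bundle}. Taking the direct sum of finitely many local choices, we obtain a sufficient $v$ that does not even depend on $b$.

We now suppress $b$ where possible. Define $v^\sharp\colon X\to\C^n$ by $\ip{v^\sharp x}{a}=\w(x,va)$, and put
\[
\rho(x,a):=\bigl(a,\ v^\sharp(x-\tfrac12va)\bigr)\in\C^{2n},\qquad (x,a)\in X\times\C^n.
\]
Then
\begin{equation}\label{e:rho}
\begin{split}
\w_n\bigl(\rho(x,a),\rho(x',a')\bigr)&=\w(x,va')+\w(va,x')-\w(va,va')\\
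&=\w(x,x')-\w(x-va,x'-va').
\end{split}
\end{equation}

\begin{definition}
The \emph{reduction} of the family by a sufficient $v$ is
\[
R_v(b):=\rho(Z_b),\qquad Z_b:=\{(x,a)\in\la_b\times\C^n\mid x-v_ba\in\mu_b\}.
\]
\end{definition}

\begin{lemma}\label{l:reduction}
The map $\rho\colon Z_b\to R_v(b)$ is bijective, and $R_v$ is a continuous map $B\to M_{k,n}$. Moreover,
\begin{equation}\label{e:intersection}
R_v(b)\cap(0\oplus\C^n)\cong\la_b\cap\mu_b.
\end{equation}
\end{lemma}

\begin{proof}
The space $R_v(b)$ is isotropic by \eqref{e:rho}. The elements of $Z_b$ with $a=0$ are the $(x,0)$ with $x\in\la_b\cap\mu_b$. If in addition $v^\sharp x=0$, then $x$ annihilates $\la_b+\mu_b+\im v=X$, so $x=0$. This proves injectivity and \eqref{e:intersection}. By Lemma \ref{l:bundle}, the $Z_b$ form a vector bundle of rank $n-k$. Since $\w_b(x,y)$ is jointly continuous, $\rho$ maps its continuous local frames to continuous frames of $R_v$.
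\end{proof}

\section{The Maslov class}\label{s:class}

\subsection{Definition and basic properties}
For a path of unitary matrices, $\SF$ denotes the spectral flow through $1$ with the convention of \cite{BZ13}. On a short interval it is the number of eigenvalues in a small arc $\{e^{i\theta}\mid-\delta<\theta<0\}$ at the initial point, minus that number at the final point. Here $e^{-i\delta}$ must not be an eigenvalue on the interval. The spectral flow is additive and invariant under homotopies with fixed ends. It vanishes if the multiplicity of the eigenvalue $1$ is constant.

\begin{definition}\label{d:class}
Consider a family of index $-k$ over $B$, and choose a sufficient $v$.

(a) The \emph{Maslov class} is $\MAS\{\la_b,\mu_b\}:=[R_v]\in[B,M_k]$.

(b) For $k=0$ and $B=[0,1]$, the \emph{Maslov index} is $\Mas\{\la_s,\mu_s\}:=\SF\{u_{R_v(s)}\}$.

(c) Let $(B,B_0)$ be a finite CW pair with $\la_b\cap\mu_b=0$ for $b\in B_0$. Consider
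\[
F_{b,t}\colon R_v(b)\to\C^n,\qquad (a,p)\mapsto a+itp,\qquad t\in I:=[-1,1].
\]
On an isotropic subspace, $|a+itp|^2=|a|^2+t^2|p|^2$. So $F_{b,t}$ is injective unless $t=0$ and $\la_b\cap\mu_b\ne0$. Over $D:=(B\times\partial I)\cup(B_0\times I)$, therefore, $F$ is a section of the bundle of injective linear maps $R_v(b)\to\C^n$. This bundle has connected structure group, and its fibre is homotopy equivalent to $U(n)/U(k)$. We let
\[
\mathfrak m\{\la_b,\mu_b\}\in H^{2k+2}(B\times I,D;\Z)\cong H^{2k+1}(B,B_0;\Z)
\]
be the primary obstruction \cite[\S35]{St51} to extending that section over $B\times I$. The generators of $\pi_{2k+1}(U(n)/U(k))$ are chosen compatibly with stabilization.
\end{definition}

\begin{theorem}\label{t:class}
The invariants $\MAS$, $\Mas$ and $\mathfrak m$ do not depend on $v$. The classes $\MAS$ and $\mathfrak m$ are natural under pull-back. All three are invariant under homotopies of families, where the ends are kept fixed for $\Mas$, and $\la_b\cap\mu_b=0$ is kept on $B_0$ for $\mathfrak m$. If $\la_b\cap\mu_b=0$ on all of $B$, then $\mathfrak m=0$.
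\end{theorem}

\begin{proof}
Let $v$ be sufficient, and let $v'_b\in\Bb(\C^{n'},X)$ be any continuous family. Then
\begin{equation}\label{e:enlarge}
v\oplus tv'\colon(a,a')\longmapsto va+tv'a',\qquad 0\le t\le1,
\end{equation}
is sufficient over $B\times[0,1]$. Its reduction is a homotopy from the $n'$-fold stabilization of $R_v$ to $R_{v\oplus v'}$. By \eqref{e:intersection}, the dimension of the intersection with $0\oplus\C^{n+n'}$ does not depend on $t$. Stabilization replaces $u_R$ by $u_R\oplus(-1)$ and $F$ by $F\oplus1$. Hence $v$ and $v\oplus v'$ give the same three invariants.

If $v'$ is sufficient too, the same holds for $v'$ and $v'\oplus v$. The reductions by $v\oplus v'$ and $v'\oplus v$ differ by a permutation of coordinates. This permutation lies in the connected group $U(n+n')$, whose diagonal action preserves the form and the subspace $0\oplus\C^{n+n'}$. This proves independence of $v$.

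Naturality follows by pulling back $v$. Homotopy invariance follows by choosing one $v$ over $B\times[0,1]$. If all intersections are zero, $F$ itself is an extension of the section.
\end{proof}

\begin{remark}\label{r:class}
(a) Theorem \ref{t:class} also holds in a Banach bundle over $B$ with norm continuous transition maps. One takes for $v$ finitely many continuous sections, obtained from local ones by cut-off functions. The proofs are unchanged.

(b) For $k=0$ and $(B,B_0)=([0,1],\{0,1\})$, the class $\mathfrak m$ is the Maslov index, for a suitable orientation. To see this, trivialize $R_v$, so that $a$ and $p$ become matrices with $-u_{R_v}=(a+ip)(a-ip)^{-1}$. Then $\mathfrak m$ is the winding number of $\det(a+itp)$ around $[0,1]\times I$. The sides $t=\pm1$ contribute the change of $\arg\det(-u_{R_v})$. Along each of the other two sides the argument changes by $\sum_j2\arctan h_j$, where the $h_j$ are the eigenvalues of $pa^{-1}$. This is the sum of the principal arguments of the eigenvalues of $-u_{R_v}$. The total is $2\pi\SF\{u_{R_v}\}$.

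(c) The class $\mathfrak m$ is non-trivial for every $k$. For $b\in S^{2k+1}\subset\C^{k+1}$, let $R_b\in M_{k,k+1}$ be spanned by the vector $(a,p)$ with $a+ip=b$ and $a-ip=(1,0,\dots,0)$. The obstruction for this map is the difference of the degrees of the identity and a constant map of $S^{2k+1}$. So it is a generator.
\end{remark}

\subsection{Comparison with the definition by splittings}
We check that Definition \ref{d:class} extends the index of \cite{BZ13}, with the same sign and the same convention at the ends. That this index can be approached by reduction is the theme of \cite{BZ18}, and we claim no novelty for it. The proof uses crossing forms in the manner of J. Robbin and D. Salamon \cite{RoSa93}.

In \cite[Section 3.1]{BZ13} one is given $\w_s$-orthogonal splittings $X=X_s^+\oplus X_s^-$ such that $\mp i\w_s$ is positive definite on $X_s^\pm$ and the projections $P_s$ onto $X_s^+$ are norm continuous. The Lagrangians $\la_s,\mu_s$ are the graphs of operators $U_s,V_s$ from subspaces of $X_s^+$ to $X_s^-$. For a path of index $0$, $\Mas\{\la_s,\mu_s;P_s\}$ is defined as the spectral flow through $1$ of
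\[
W_s:=\begin{pmatrix}0&U_s\\V_s^{-1}&0\end{pmatrix}.
\]

\begin{proposition}
In this situation $\Mas\{\la_s,\mu_s;P_s\}=\Mas\{\la_s,\mu_s\}$.
\end{proposition}

\begin{proof}
The operators $g_{s,\theta}:=P_s+e^{2i\theta}(1-P_s)$ preserve $\w_s$. The equation $W_s(y,x)=e^{i\theta}(y,x)$ means $y=e^{i\theta}V_sx$ and $U_sx=e^{2i\theta}V_sx$. Thus
\[
\ker(W_s-e^{i\theta})\cong\la_s\cap g_{s,\theta}\mu_s.
\]
By \cite[Section 2.4]{BZ13}, locally in $s$ the spectral subspace of $W_s$ for a small disc about $1$ is finite-dimensional, and $W_s$ is unitary on it. By additivity we may therefore work on a short interval $[s_0,s_1]$, with a small $\delta>0$ such that $\la_s\cap g_{s,-\delta}\mu_s=0$ on the interval and
\[
\Mas\{\la_s,\mu_s;P_s\}=\nu(s_0)-\nu(s_1),\qquad \nu(s):=\sum_{-\delta<\theta<0}\dim(\la_s\cap g_{s,\theta}\mu_s).
\]
For small $\delta$, the pairs $(\la_s,g_{s,\theta}\mu_s)$ form a family of index $0$ over $[s_0,s_1]\times[-\delta,0]$. Reduce it by a constant $v$, and let $u(s,\theta)$ be the corresponding unitary matrices.

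Fix $s$. The reduction is smooth in $\theta$, since it comes from the kernel of the smooth surjective family $(x,m,a)\mapsto x-g_{s,\theta}m-va$ on $\la_s\times\mu_s\times\C^n$. Let $0\ne x_0\in\la_s\cap g_{s,\theta_0}\mu_s$. Choose a smooth section $(x,m,a)$ of that kernel with $x(\theta_0)=x_0$ and $a(\theta_0)=0$, and write $\rho(x,a)=(a,p)$. The vector $x_0^-:=(1-P_s)x_0$ is non-zero because $\w_s(x_0,x_0)=0$. At $\theta_0$ we have $v\dot a=\dot x-g_{s,\theta_0}\dot m-2ix_0^-$, so
\[
\ip{p}{\dot a}=\w_s(x_0,v\dot a)=2i\,\w_s(x_0^-,x_0^-)>0.
\]
Differentiating $u(p+ia)=p-ia$ and using $u^*p=p$ gives $-i\ip{\dot up}{p}=-2\ip{\dot a}{p}<0$. So all eigenvalues pass through $1$ clockwise with non-zero speed, and the spectral flow of $\theta\mapsto u(s,\theta)$ is $-\nu(s)$. There is no spectral flow along $\theta=-\delta$. Homotopy invariance on the rectangle gives $-\nu(s_0)+\Mas\{\la_s,\mu_s\}=-\nu(s_1)$.
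\end{proof}

\section{Completeness of the Maslov class}\label{s:complete}

From now on $\w$ and $\mu$ are fixed. Our main result is the following.

\begin{theorem}\label{t:main}
Let $(X,\w)$ be an infinite-dimensional symplectic Banach space, and let $\mu$ be a Lagrangian subspace with $\FL_0(\mu)\ne\emptyset$. Let $B$ be any compact Hausdorff space.

(a) For each $k\ge0$, the map $\MAS\colon[B,\FI_k(\mu)]\to[B,M_k]$ is bijective, and there is a weak homotopy equivalence $M_k\to\FI_k(\mu)$.

(b) The space $\FL_0(\mu)=\FI_0(\mu)$ is homotopy equivalent to $U$. The Maslov index is an isomorphism $\pi_1(\FL_0(\mu))\to\Z$.

(c) Let $X$ be reflexive and not strong. For each $k\ge1$, the map $\MAS\colon[B,\FL_k(\mu)]\to[B,M_k]$ is bijective, and the inclusion $\FL_k(\mu)\subset\FI_k(\mu)$ is a weak homotopy equivalence.
\end{theorem}

We prove it through the lemmas of the next three subsections.

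\subsection{A normal form}
The first lemma is a version of the natural decomposition in \cite[Chapter 1]{BZ18}.

\begin{lemma}\label{l:complement}
A Lagrangian $\mu$ has a Lagrangian complement if and only if $\FL_0(\mu)\ne\emptyset$.
\end{lemma}

\begin{proof}
A Lagrangian complement belongs to $\FL_0(\mu)$. Conversely, let $\la\in\FL_0(\mu)$, and let $z_1,\dots,z_d$ be a basis of $\la\cap\mu$. Choose $y_j\in X$ with $\w(z_i,y_j)=\delta_{ij}$. After replacing $y_i$ by $y_i-\frac12\sum_j\w(y_i,y_j)z_j$, their span $V$ is isotropic. The $z_i$ annihilate $\la+\mu$, which has codimension $d$. Hence $X=V\oplus(\la+\mu)$. Also $\la=(\la\cap\mu)\oplus(\la\cap V^\w)$. So $V\oplus(\la\cap V^\w)$ is a closed isotropic complement of $\mu$, and therefore Lagrangian.
\end{proof}

Fix a Lagrangian complement $E$ of $\mu$. An \emph{$n$-frame} consists of $e_1,\dots,e_n\in E$ and $f_1,\dots,f_n\in\mu$ with $\w(f_i,e_j)=\delta_{ij}$. The pairing of $E$ and $\mu$ is non-degenerate, so any linearly independent $e_1,\dots,e_n\in E$ belong to a frame. We identify the span of a frame with $(\C^{2n},\w_n)$ by $(a,p)\mapsto\sum(a_ie_i+p_if_i)$. Let $\hE$ and $\hmu$ be the intersections of $E$ and $\mu$ with the annihilator of this span. Then
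\[
X=\C^{2n}\oplus\hE\oplus\hmu .
\]
The spaces $\hE$ and $\hmu$ are infinite-dimensional and non-degenerately paired. So every frame can be extended. Define the bounded, injective, conjugate linear map
\[
J\colon\hmu\to\hE^*,\qquad (Jf)(e):=\w(e,f).
\]

With a frame we associate $va:=\sum a_ie_i$. For $x=((a,p),0,f)$ we then have
\begin{equation}\label{e:rho-frame}
\rho(x,a)=(a,p).
\end{equation}
Every compact family in $\FI_k(\mu)$ has a sufficient frame. Indeed, project the range of a constant sufficient map to $E$ along $\mu$, complete a basis of the projection to a frame, and extend it until $n>k$.

Let $R\in M_{k,n}$, $\kappa\in\Bb(\C^{2n},\hmu)$, $\alpha\in\Bb(\hE,\C^{2n})$ and $A\in\Bb(\hE,\hmu)$. Put
\[
\Lambda(R,\kappa,\alpha,A):=\{(r+\alpha e,\ e,\ \kappa r+Ae)\mid r\in R,\ e\in\hE\}.
\]
For $w\in\C^{2n}$ we write $\alpha^\flat w:=\w_n(\alpha\,\cdot\,,w)\in\hE^*$. We abbreviate $R^{\w_n}$ to $R^\w$.

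\begin{lemma}\label{l:normal}
(a) The space $\Lambda=\Lambda(R,\kappa,\alpha,A)$ is closed and depends continuously on the data. The pair $(\Lambda,\mu)$ is Fredholm of index $-k$, and $\Lambda+\mu+\im v=X$.

(b) The space $\Lambda$ is isotropic if and only if, for all $e,e'\in\hE$ and $r\in R$,
\begin{align}
\w_n(\alpha e,r)+\w(e,\kappa r)&=0,\label{e:iso1}\\
\w_n(\alpha e,\alpha e')+\w(e,Ae')+\w(Ae,e')&=0.\label{e:iso2}
\end{align}
In that case its reduction is $R$.

(c) An isotropic $\Lambda$ is Lagrangian if and only if $\alpha^\flat w\notin J\hmu$ for all non-zero $w\in R^\w\cap R^\perp$.

(d) If the frame is sufficient for a family $B\to\FI_k(\mu)$, then $\la_b=\Lambda(R_b,\kappa_b,\alpha_b,A_b)$ with continuous data.
\end{lemma}

\begin{proof}
\emph{a}. The operator $(r,e)\mapsto(r+\alpha e,e,\kappa r+Ae)$ is bounded below. Closedness and continuity follow from Appendix \ref{ss:gap}. The projection $\Lambda\to E=\C^n\oplus\hE$ along $\mu$ corresponds to an operator $R\oplus\hE\to\C^n\oplus\hE$ whose second component is $(r,e)\mapsto e$. It is Fredholm of index $(n-k)-n$, and its range together with $\C^n$ spans $E$.

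\emph{b}. Expand $\w$ on two elements of $\Lambda$ to get \eqref{e:iso1} and \eqref{e:iso2}. The elements of $\Lambda\cap(\mu+\im v)$ are those with $e=0$. So the reduction is $R$ by \eqref{e:rho-frame}.

\emph{c}. Modulo $\Lambda$, each element of $X$ has a unique representative $(w,0,f)$ with $w\in R^\perp$. It annihilates $\Lambda$ if and only if $w\in R^\w$ and $\alpha^\flat w+Jf=0$. If $w=0$, this forces $f=0$.

\emph{d}. Let $\Psi_b$ be the right inverse given by Lemma \ref{l:bundle}. For $e\in\hE$, the $\la_b$-component of $\Psi_be$ is congruent to $e$ modulo $\mu+\im v$. So it has the form $(\alpha_be,e,A_be)$, with $\alpha_b$ and $A_b$ norm continuous. The kernel of the projection $\la_b\to\hE$ is $\la_b\cap(\mu+\im v)\cong Z_b$. By Lemma \ref{l:reduction} and \eqref{e:rho-frame}, the first component maps this bundle isomorphically onto $R_b:=R_v(b)$. Write the inverse as $r\mapsto(r,0,\kappa_br)$, and extend $\kappa_b$ by zero on $R_b^\perp$.
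\end{proof}

\subsection{Isotropic subspaces and index zero}

\begin{proof}[Proof of Theorem \ref{t:main}(a) and (b)]
\emph{a}. A map $b\mapsto R_b\in M_{k,n}$ is the reduction of $\Lambda(R_b,0,0,0)$. So $\MAS$ is surjective.

Let $\la^0,\la^1\colon B\to\FI_k(\mu)$ have the same Maslov class, and choose a frame sufficient for both. Their reductions become homotopic after finitely many stabilizations. By the homotopy \eqref{e:enlarge}, extending the frame has the same effect as stabilizing. So we may assume that
\begin{equation}\label{e:same}
\text{the reductions $R^0,R^1\colon B\to M_{k,n}$ are homotopic in $M_{k,n}$.}
\end{equation}
Write either family in the form of Lemma \ref{l:normal}(d). Equations \eqref{e:iso1} and \eqref{e:iso2} continue to hold for
\[
\Lambda(R_b,t\kappa_b,t\alpha_b,t^2A_b),\qquad0\le t\le1.
\]
Thus $\la^i$ is homotopic in $\FI_k(\mu)$ to $\Lambda(R^i,0,0,0)$. By \eqref{e:same}, $\la^0$ and $\la^1$ are homotopic.

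Now choose an infinite sequence of frames, each extending the previous one. The maps $R\mapsto\Lambda(R,0,0,0)=R\oplus\hE$ commute with stabilization. They define $j\colon M_k\to\FI_k(\mu)$ with $\MAS\circ j_*=\mathrm{id}$. Hence $j_*$ is bijective for every $B$. Since $\pi_1(M_k)$ is abelian, Lemma \ref{l:free} shows that $j$ is a weak homotopy equivalence.

\emph{b}. The equality $\FL_0(\mu)=\FI_0(\mu)$ was recalled in Section \ref{s:reduction}. Each $\la\in\FL_0(\mu)$ has a Lagrangian complement $\la'$ by Lemma \ref{l:complement}. The Lagrangian complements of $\la'$ are the graphs of the $T\in\Bb(\la,\la')$ with $\w(x,Ty)+\w(Tx,y)=0$. These $T$ form a real Banach space. By Appendix \ref{ss:gap}, $\FL_0(\mu)$ is therefore a metrizable Banach manifold. Such a manifold has the homotopy type of a CW complex \cite{Pa66}. By Whitehead's theorem, $j\colon U=M_0\to\FL_0(\mu)$ is a homotopy equivalence. On loops in $U(n)$ the spectral flow is the winding number of the determinant, which proves the last claim.
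\end{proof}

\subsection{Lagrangian subspaces of negative index}\label{ss:negative}
For $k\ge1$ the space $\Lambda(R,0,0,0)$ is not Lagrangian. By Lemma \ref{l:normal}(c), we must keep some functionals outside $J\hmu$ during the whole deformation. They must also be close enough to $J\hmu$ for \eqref{e:iso2} to have a bounded solution $A$. The next lemma supplies such functionals. For $S,T\in\Bb(\hE,\hmu)$, define a sesquilinear form on $\hE$ by
\[
\partial(S,T)(e,e'):=\w(e,Se')+\w(Te,e').
\]

\begin{lemma}\label{l:functionals}
Let $X$ be reflexive and not strong. Let $\Gamma\subset\hE^*$ and $C\subset\hE^*\setminus J\hmu$ be compact, and let $q\in\N$. Then there are $\zeta_1,\dots,\zeta_q\in\hE^*$ with the following properties.

(a) If $\xi$ is a non-trivial linear combination of the $\zeta_i$, then $\xi\notin J\hmu$, and $\gamma+\xi\notin J\hmu$ for all $\gamma\in C$.

(b) For each $i$ and each $\gamma\in\Gamma$, the form $\zeta_i(e)\overline{\gamma(e')}$ equals $\partial(S,T)$, with $S$ and $T$ norm continuous in $\gamma$. Each form $\zeta_i(e)\overline{\zeta_j(e')}$ is also of the type $\partial(S,T)$.
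\end{lemma}

\begin{proof}
The spaces $\hE$ and $\hmu$ are reflexive. We use this in three ways.

First, $J\hmu$ is dense in $\hE^*$, because no non-zero element of $\hE^{**}=\hE$ annihilates it. Second, $J$ is not bounded below. Otherwise it would be bijective, so would its transpose $\hE\to\hmu^*$, and $X$ would be strong. Third, the sets $Q_r:=\{Jf\mid\|f\|\le r\}$ are weakly compact, hence closed.

By density and partitions of unity, there are continuous maps $g_m\colon\Gamma\to\hmu$ with
\[
\|\gamma-Jg_m(\gamma)\|\le8^{-m},\qquad m\ge1.
\]
Choose $L_m\ge1$ with $\|g_m\|\le L_m$ on $\Gamma$. Choose $\delta_m>0$ with $\dist(\gamma,Q_{5^m})\ge\delta_m$ for all $\gamma\in C$.

We choose $y_m\in\hmu$ with $\|y_m\|=4^m$ inductively. Once $y_1,\dots,y_l$ are chosen, let $\eta_l$ be the distance from $Q_l$ to the compact set
\[
\Bigl\{\sum_{m\le l}a_mJy_m\Bigm||a_m|\le1,\ |a_l|=1\Bigr\}.
\]
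We have $\eta_l>0$, since $J$ is injective and $\|\sum_{m\le l}\bar a_my_m\|\ge\frac23 4^l>l$. As $J$ is not bounded below, we can require
\[
\|Jy_m\|\le8^{-m}/L_m\qquad\text{and}\qquad\|Jy_m\|\le2^{-m}\min\{\delta_l,\eta_l\}\quad\text{for all }l<m.
\]
In particular,
\begin{equation}\label{e:tail}
\sum_{m>l}\|Jy_m\|\le2^{-l}\min\{\delta_l,\eta_l\}.
\end{equation}
Set $\zeta_i:=\sum_{m\equiv i}Jy_m$, where congruences are taken modulo $q$.

\emph{a}. Write $\xi=t\sum_ma_mJy_m$ with $t>0$, $|a_m|\le1$, and $|a_l|=1$ for infinitely many $l$. For each such $l$, \eqref{e:tail} gives $\xi/t\notin Q_l$. Hence $\xi\notin J\hmu$.

Suppose that $\gamma+\xi=Jf$ with $\gamma\in C$. For large $l$, the vector $f-t\sum_{m\le l}\bar a_my_m$ has norm at most $5^l$. By \eqref{e:tail}, its image under $J$ is within $t2^{-l}\delta_l$ of $\gamma$. For large $l$ this contradicts the choice of $\delta_l$.

\emph{b}. For $\gamma\in\Gamma$, write $g_m=g_m(\gamma)$ and put
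\[
Se':=\sum_{m\equiv i}(\gamma-Jg_m)(e')\,y_m,\qquad Te:=-\sum_{m\equiv i}(Jy_m)(e)\,g_m.
\]
The $m$-th term of each series has operator norm at most $2^{-m}$. So $S$ and $T$ are bounded and continuous in $\gamma$. Moreover,
\[
\partial(S,T)(e,e')=\sum_{m\equiv i}(Jy_m)(e)\Bigl(\overline{(\gamma-Jg_m)(e')}+\overline{(Jg_m)(e')}\Bigr)=\zeta_i(e)\overline{\gamma(e')}.
\]
For $\gamma=\zeta_j$ use the same formulas with $g_m:=\sum_{l\le m,\ l\equiv j}y_l$. The series converge, since $\|\zeta_j-Jg_m\|\le8^{-m}$ and $\|Jy_m\|\,\|g_m\|\le2^{1-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(c)]
\emph{Step 1: Lagrangians with prescribed reduction.} Fix an $n$-frame. Apply Lemma \ref{l:functionals} with $q=2n$ and any $\Gamma$ and $C$, and put $\zeta:=(\zeta_1,\dots,\zeta_{2n})\colon\hE\to\C^{2n}$. For $R\in M_{k,n}$, let $\Pi_R$ be the orthogonal projection onto $R^\w$. We shall use the identities
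\begin{equation}\label{e:rules}
c\,\partial(S,T)=\partial(\bar cS,cT),\qquad-\overline{\partial(S,T)(e',e)}=\partial(T,S)(e,e').
\end{equation}

The form $\w_n(\Pi_R\zeta e,\Pi_R\zeta e')$ is a linear combination of the $\zeta_i(e)\overline{\zeta_j(e')}$, with coefficients continuous in $R$. So it equals $\partial(S_R,T_R)$ with continuous $S_R,T_R$. Being skew-Hermitian, it also equals $\partial(T_R,S_R)$. With $G_R:=-\frac12(S_R+T_R)$ we obtain
\begin{equation}\label{e:G}
\w_n(\Pi_R\zeta e,\Pi_R\zeta e')+\partial(G_R,G_R)(e,e')=0.
\end{equation}
By Lemma \ref{l:normal}(b), the space
\[
j_\zeta(R):=\Lambda(R,0,\Pi_R\zeta,G_R)
\]
is isotropic with reduction $R$.

Let $0\ne w\in R^\w\cap R^\perp$. Since $w\notin R=R^{\w\w}$, the functional $\w_n(\Pi_R\,\cdot\,,w)$ on $\C^{2n}$ is non-zero. Thus
\begin{equation}\label{e:nontrivial}
(\Pi_R\zeta)^\flat w\ \text{ is a non-trivial linear combination of the }\zeta_i .
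\end{equation}
By Lemmas \ref{l:functionals}(a) and \ref{l:normal}(c), $j_\zeta(R)$ is Lagrangian. Hence $\MAS\colon[B,\FL_k(\mu)]\to[B,M_k]$ is surjective.

\emph{Step 2: the deformation.} Let $\la_b=\Lambda(R_b,\kappa_b,\alpha_b,A_b)$ be a compact family in $\FL_k(\mu)$, with continuous data. Let $\Gamma$ be the set of all coordinate functionals of all $\alpha_b$, and let
\[
C:=\{\alpha_b^\flat w\mid b\in B,\ w\in R_b^\w\cap R_b^\perp,\ |w|=1\}.
\]
Both sets are compact, and $C\cap J\hmu=\emptyset$ by Lemma \ref{l:normal}(c). Choose $\zeta$ for these two sets, and write $\Pi_b:=\Pi_{R_b}$.

By Lemma \ref{l:functionals}(b), $\w_n(\Pi_b\zeta e,\alpha_be')=\partial(S_b,T_b)(e,e')$ with continuous $S_b,T_b$. By \eqref{e:rules}, $H_b:=-(S_b+T_b)$ satisfies
\begin{equation}\label{e:H}
\w_n(\Pi_b\zeta e,\alpha_be')+\w_n(\alpha_be,\Pi_b\zeta e')+\partial(H_b,H_b)(e,e')=0.
\end{equation}
For $0\le t\le1$ define
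\[
\la_{b,t}:=\Lambda\Bigl(R_b,\ (1-t)\kappa_b,\ (1-t)\alpha_b+t\,\Pi_b\zeta,\ (1-t)^2A_b+t(1-t)H_b+t^2G_{R_b}\Bigr).
\]
These data satisfy \eqref{e:iso1}, because $\Pi_b\zeta$ takes values in $R_b^\w$. They satisfy \eqref{e:iso2} by the same equation for $\la_b$, together with \eqref{e:H} and \eqref{e:G}. So $\la_{b,t}\in\FI_k(\mu)$.

For a unit vector $w\in R_b^\w\cap R_b^\perp$, we claim that
\[
(1-t)\,\alpha_b^\flat w+t\,(\Pi_b\zeta)^\flat w\notin J\hmu.
\]
For $t=0$ this holds because $C\cap J\hmu=\emptyset$. For $t>0$ it follows from \eqref{e:nontrivial} and Lemma \ref{l:functionals}(a), after division by $1-t$ if $t<1$. By Lemma \ref{l:normal}(c), every $\la_{b,t}$ is Lagrangian. So $\la_b$ is homotopic to $j_\zeta(R_b)$ within $\FL_k(\mu)$.

\emph{Step 3: conclusion.} Let $\la^0,\la^1\colon B\to\FL_k(\mu)$ have the same Maslov class. Choose a common sufficient frame satisfying \eqref{e:same}. Apply Step 2 to the combined family over the disjoint union of two copies of $B$. This gives one $\zeta$ with
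\[
\la^0\simeq j_\zeta\circ R^0\simeq j_\zeta\circ R^1\simeq\la^1\quad\text{in }\FL_k(\mu).
\]
So $\MAS$ is injective. By part (a), the inclusion $\FL_k(\mu)\subset\FI_k(\mu)$ induces bijections on $[B,\cdot\,]$. It is a weak homotopy equivalence by Lemma \ref{l:free}.
\end{proof}

\begin{corollary}\label{c:groups}
Let $X$ be reflexive and not strong, and let $\mu$ be a Lagrangian with a Lagrangian complement.

(a) The path components of the Fredholm Lagrangian Grassmannian of $\mu$ are exactly the spaces $\FL_k(\mu)$, $k=0,1,2,\dots$. All are non-empty, and their homotopy groups are given by \eqref{e:groups}.

(b) For $k\ge1$ we have $\pi_1(\FL_k(\mu))=0$ and $\pi_2(\FL_k(\mu))=\Z$. In particular, any function of paths in $\FL_k(\mu)$ that is invariant under homotopies with fixed ends depends only on the ends.

(c) For each $k$ there is a family $S^{2k+1}\to\FL_k(\mu)$ for which $\mathfrak m$ generates $H^{2k+1}(S^{2k+1};\Z)$. Every family homotopic to it has a member that meets $\mu$ non-trivially.
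\end{corollary}

\begin{proof}
The Fredholm index is non-positive, and it is locally constant by Lemma \ref{l:bundle}. Now (a) and (b) follow from Theorem \ref{t:main} and \eqref{e:groups}. For (c), apply $j_\zeta$, or $j$ if $k=0$, to the family of Remark \ref{r:class}(c), and use Theorem \ref{t:class}.
\end{proof}

For example, let $\Sigma$ be a closed Riemannian manifold of positive dimension. The corollary applies to $X=H^{1/2}(\Sigma;\C^2)$ with $\w(x,y)=\int_\Sigma\w_1(x,y)$ and $\mu=0\oplus H^{1/2}(\Sigma)$. This space has a symplectic splitting, so it lies within the setting of \cite{BZ13}.

\subsection{The real category}\label{ss:real}
For real scalars, the isotropic $(n-k)$-planes in $\R^{2n}$ form the space
\[
M^\R_{k,n}=U(n)/\bigl(O(n-k)\times U(k)\bigr).
\]
Its fundamental group is $\Z$ for $k=0$ and $\Z/2$ for $1\le k<n$, hence abelian. The coordinate permutation in the proof of Theorem \ref{t:class} lies in the connected group $U(n+n')$, which acts symplectically on $\R^{2(n+n')}$. The other steps in the construction of $\MAS$ and in the proof of its bijectivity do not depend on the scalars.

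So Theorem \ref{t:main}(a) and (c) hold for real spaces with $M_k^\R$ in place of $M_k$, and $\FL_0(\mu)$ is homotopy equivalent to $U/O$. Under the hypotheses of (c), real loops of negative index are classified by an invariant with values in $\Z/2$.

\section{The role of the hypotheses}\label{s:limits}

\subsection{Strong spaces and non-reflexive spaces}
If $J$ is surjective, Lemma \ref{l:normal} shows that $\FL_k(\mu)=\emptyset$ for $k\ge1$. This happens when $X$ is strong. It also happens for $X=E\oplus\mu$ with its canonical form, where $\mu$ is the conjugate dual of a non-reflexive space $E$. That space is not strong. So neither assumption on $X$ in Theorem \ref{t:main}(c) can be omitted.

\subsection{Lagrangians without a Lagrangian complement}

\begin{proposition}\label{p:wild}
There are a separable weak symplectic Hilbert space, a Lagrangian $\mu$ and a point $\la\in\FL_1(\mu)$ such that $\pi_1(\FL_1(\mu),\la)$ maps onto the uncountable group $\mathcal G:=\prod_\N\Z\big/\bigoplus_\N\Z$.
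\end{proposition}

\begin{proof}
\emph{The space.} Let $H=\ell^2$ have the orthonormal basis $\e_1,\e_2,\dots$. Put $c_m:=2^{-3^m}$, so that $c_{m+1}=c_m^3$. Define $K:=\diag(c_m^3)$ and
\begin{gather*}
\varphi(e):=\sum_{m\text{ even}}c_m\ip{e}{\e_m},\qquad\psi(e):=\sum_{m\text{ odd}}c_m\ip{e}{\e_m},\\
\beta(e,e'):=i\varphi(e)\overline{\varphi(e')}-i\psi(e)\overline{\psi(e')}.
\end{gather*}
On $X:=H\oplus H$ set
\[
\w\bigl((e,f),(e',f')\bigr):=\ip{Kf}{e'}-\ip{Ke}{f'}+\beta(e,e').
\]
Since $K$ is injective, $\w$ is symplectic and $\mu:=0\oplus H$ is Lagrangian.

\emph{The loops.} Let $(\nu_m)$ be any integer sequence with $\nu_m=0$ for odd $m$. For $z\in S^1$, put $T_z:=\diag(z^{\nu_m})$ and $\beta_z:=\beta(T_z\,\cdot\,,T_z\,\cdot\,)$. Define $A_z$ by
\[
\ip{A_z\e_j}{\e_l}:=\frac{(\beta_z-\beta)(\e_j,\e_l)}{c_j^3+c_l^3}.
\]
The diagonal entries vanish. For $j<l$, the $(j,l)$ and $(l,j)$ entries have modulus at most $2c_l/c_j^2\le2c_l^{1/3}$. By dominated convergence, $A_z$ is a continuous family of Hilbert--Schmidt operators. Likewise $\varphi T_z$ and $\psi T_z$ are norm continuous. Checking on basis vectors gives
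\begin{equation}\label{e:wild}
\w\bigl((e,A_ze),(e',A_ze'+f)\bigr)=\beta_z(e,e')-\ip{Ke}{f}.
\end{equation}
Let $D_z:=\ker(\varphi-\psi)T_z$ and $\la_z:=\{(e,A_ze)\mid e\in D_z\}$. This is a loop in $\FI_1(\mu)$. Its base point $\la:=\la_1$ does not depend on $(\nu_m)$.

Suppose that \eqref{e:wild} vanishes for all $e\in D_z$. Then $\ip{K\,\cdot\,}{f}$ is a linear combination of $\varphi T_z$ and $\psi T_z$. Since $c_m/c_m^3\to\infty$, this forces $f=0$. On $D_z$ we have $\beta_z(e,e')=i\varphi(T_ze)\overline{(\varphi-\psi)(T_ze')}$, so $e'\in D_z$. Hence $\la_z$ is Lagrangian.

\emph{The invariant.} For even $m$, put $\tau_m:=(\e_m/c_m,0)$. Then
\[
\w(\tau_m,\tau_m)=i,\qquad\|\tau_m\|=c_m^{-1},\qquad|\w(\tau_m,y)|\le c_m^2\|y\|\quad(y\in\mu).
\]
Take any compact family in $\FL_1(\mu)$, a sufficient $v$ with reduction $R$, and a right inverse $\Psi$ as in Lemma \ref{l:bundle}. Write $\Psi\tau_m=(x_m,y_m,a_m)$, so that $x_m-va_m=\tau_m+y_m$. Put $w_m:=\rho(x_m,a_m)$. All these vectors are $O(c_m^{-1})$; here and below the estimates are uniform over the family. By \eqref{e:rho},
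\[
\w_n(w_m,w_m)=-i+O(c_m),\qquad\w_n(w_m,r)=O(c_m^2|r|)\quad(r\in R).
\]
The second estimate gives $|w_m-\Pi_Rw_m|=O(c_m^2)$. Hence $i\w_n(\Pi_Rw_m,\Pi_Rw_m)=1+O(c_m)$. The form $i\w_n$ has signature $(1,1)$ on $R^\w/R$, so two positive vectors there are never orthogonal. Therefore the continuous function
\[
\chi_m:=\w_n(\Pi_Rw_m,\Pi_Rw_{m+2})
\]
has no zero on the parameter space for all large even $m$.

For a loop, the winding numbers of the $\chi_m$ define an element of $\mathcal G$. Apply the preceding paragraph to families over $S^1\times[0,1]$. Linear interpolation shows that this element does not depend on $\Psi$. The homotopy \eqref{e:enlarge}, with $\Psi$ extended by zero, shows that it does not depend on $v$. In the same way it is invariant under homotopies of the loop. Choosing $v$ and $\Psi$ over a wedge of two circles shows that it is additive. We obtain a homomorphism $\pi_1(\FL_1(\mu),\la)\to\mathcal G$.

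\emph{Evaluation.} For the loop $\la_z$ take $n=1$ and $va:=(a\e_1/c_1,0)$. (The case $n=k$ is harmless, since stabilization does not change $\chi_m$.) Then $R=0$, and $x_m\in\la_z$ gives $a_m=z^{\nu_m}$. Write $w_m=z^{\nu_m}(1,q_m(z))$. Since $\w_1(w_m,w_m)=2i\operatorname{Im}q_m$, we have $\operatorname{Im}q_m<0$ for large $m$. Now
\[
\chi_m=z^{\nu_m-\nu_{m+2}}\,(q_m-\overline{q_{m+2}}),
\]
and the last factor stays in the lower half-plane. So $\chi_m$ has winding number $\nu_m-\nu_{m+2}$. Every element of $\mathcal G$ arises in this way.
\end{proof}

By Corollary \ref{c:groups}(b), this $\mu$ has no Lagrangian complement. So even in Hilbert space the homotopy type of a non-empty $\FL_k(\mu)$ is not determined by $k$ alone.

\appendix
\section{Topological tools}

\subsection{Continuous families of subspaces}\label{ss:gap}
We use the following standard facts about the gap topology, which is metrizable; see \cite[Sections IV.2 and IV.4]{Ka76}. The ranges of a norm continuous family of operators that are bounded below form a continuous family of closed subspaces. If $X=L\oplus N$ with $L$ and $N$ closed, then the closed complements of $N$ form an open set, and $T\mapsto\operatorname{graph}T$ is a homeomorphism of $\Bb(L,N)$ onto this set.

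\begin{lemma}\label{l:bundle}
Let $\la_b,\mu_b$ be continuous families of closed subspaces over $B$, and let $v_b\in\Bb(\C^n,X)$ be continuous. Put
\[
\Phi_b\colon\la_b\times\mu_b\times\C^n\to X,\qquad\Phi_b(x,y,a):=x-y-v_ba.
\]

(a) The set of $b$ for which $(\la_b,\mu_b)$ is Fredholm of index $-k$ is open. So is its subset on which $\Phi_b$ is surjective.

(b) If this subset is all of $B$, then the spaces $\ker\Phi_b\cong Z_b$ form a vector bundle of rank $n-k$. Moreover, $\Phi_b$ has a right inverse $\Psi_b$ that is norm continuous in $\Bb(X,X\times X\times\C^n)$.
\end{lemma}

\begin{proof}
Both members of a Fredholm pair are complemented. So near a point $b_0$ where the pair is Fredholm, $\la_b$ and $\mu_b$ are graphs over $\la_{b_0}$ and $\mu_{b_0}$ of norm continuous families. In these charts $\Phi_b$ is a norm continuous family of operators on a fixed Banach space. It is Fredholm of index $n-k$ exactly when the pair is Fredholm of index $-k$. This condition and surjectivity are open, which proves (a).

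If $\Psi$ is a bounded right inverse of $\Phi_{b_0}$, then $\Psi_b:=\Psi(\Phi_b\Psi)^{-1}$ is a right inverse of $\Phi_b$ near $b_0$. The operators $1-\Psi_b\Phi_b$ are continuous projections onto the kernels. Local right inverses are glued by a partition of unity.
\end{proof}

\subsection{Free homotopy classes}

\begin{lemma}\label{l:free}
Let $f\colon Y\to Y'$ induce bijections $[B,Y]\to[B,Y']$ for all finite CW complexes $B$. If one of $Y,Y'$ is path connected with abelian fundamental group, then $f$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
Taking a point for $B$ shows that both spaces are path connected. A based sphere is null-homotopic if and only if it is freely null-homotopic. So $f$ is injective on all homotopy groups. Taking $B=S^1\vee S^1$ shows that any two elements of $\pi_1(Y')$ are simultaneously conjugate into the image of $\pi_1(Y)$. Hence $\pi_1(Y')$ is abelian in either case, and $f$ is surjective on $\pi_1$. The image of $\pi_j(Y)$ is then invariant under the action of $\pi_1(Y')$. Taking $B=S^j$ shows that it meets every orbit. So it is all of $\pi_j(Y')$.
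\end{proof}

\end{document}
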